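\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\title{The uniqueness range of the isotropic $L_p$ Minkowski problem below the affine exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the isotropic $L_p$-Minkowski problem on $\Sp^n$ with $p=-n-1-\delta$ and $\delta>0$. The sphere was recently shown to be the only solution when $\delta$ is sufficiently small, and its linearization first degenerates at $\delta=n+4$. We show that uniqueness breaks down at $\delta$ of order $\sqrt n$, up to a factor $\sqrt{\log n}$. Without any symmetry assumption, the sphere is the only solution for $\delta\le\max\{2n/(n+2),c\sqrt n\}$, while non-spherical solutions exist for all $\delta\ge C\sqrt{n\log n}$. Here $c$ and $C$ are universal. The uniqueness proof uses the Hessian of the squared support function as a test function for the Hilbert-Brunn-Minkowski operator, together with a Poincar\'e inequality on the polar body.
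\end{abstract}
\maketitle

\section{Introduction}

Lutwak's $L_p$-Minkowski problem \cite{Lut} asks for a convex body with prescribed $L_p$ surface area measure. Let $\Omega\subset\R^{n+1}$ be a convex body containing the origin in its interior, let $\sigma:\Sp^n\to(0,\infty)$ be its support function, and put $A[\sigma]=\nabla^2\sigma+\sigma g$, where $g$ is the round metric. When the prescribed measure has constant density, the equation is
\begin{equation}\label{Lp}
\det A[\sigma]=\sigma^{p-1}.
\end{equation}
By a solution we mean a smooth positive $\sigma$ with $A[\sigma]>0$, or the corresponding body. Positive weak solutions have this regularity by Caffarelli's theory; see \cite[Proposition 1.2]{CW}. For $p<1$, solutions are the self-similar shrinkers of the flow by the power $\alpha=1/(1-p)$ of the Gauss curvature.

\begin{problem}
For which $p$ is the unit sphere the only solution of \eqref{Lp}?
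\end{problem}

Brendle-Choi-Daskalopoulos \cite{BCD} proved uniqueness for $-n-1<p<1$, and Ivaki-Milman \cite{IM} found a spectral proof for $-n-1<p\le-1$. At the affine exponent $p=-n-1$ there are ellipsoidal solutions. In the supercritical range we write
\[
p=-n-1-\delta,\qquad\delta>0.
\]
For curves, Andrews \cite{An03} showed that uniqueness holds exactly when $\delta\le5$. In every dimension, the linearization at the sphere is invertible for $0<\delta<n+4$, and non-spherical solutions exist for $\delta>n+4$ \cite{An00,DLL,AR}. Local bifurcation also produces them for $\delta$ slightly below $n+4$, as shown by Liu-Lu \cite{LL} for $n\ge7$ and by Gao-Wan \cite{GW} for $n\ge11$. At the other end, Hu-Ivaki \cite{HI} proved uniqueness among unconditional bodies for $\delta\le1$. Uniqueness without symmetry, for $\delta$ below some $\delta_n>0$, is due independently to Wan \cite{Wan}, Liu-Lu \cite{LL} and Rajpal \cite{Raj}.

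Our main result gives a range that is explicit in each dimension and grows with the dimension.

\begin{theorem}\label{main}
There is a universal constant $c>0$ such that, for every $n\ge1$, the unit sphere is the only solution of \eqref{Lp} in each of the following cases:
\begin{enumerate}
\item[(a)] $0<\delta\le 2n/(n+2)$;
\item[(b)] $0<\delta\le c\sqrt n$.
\end{enumerate}
\end{theorem}

For $n\ge2$, part (a) covers $p\in[-n-2,-n-1)$, so it removes the symmetry assumption from the uniqueness result of Hu-Ivaki. Its proof uses no compactness. For (b) we prove uniqueness when $\delta\le c\sqrt n/\Psi_{n+1}$, where $\Psi_{n+1}$ is the Kannan-Lov\'asz-Simonovits (KLS) constant. The recent resolution of the KLS conjecture \cite{BKL,BK} then gives (b). Klartag's earlier bound \cite{Kl} already gives the range $\delta\le c\sqrt{n/\log(n+1)}$.

The power of $n$ in (b) is optimal.

\begin{theorem}\label{nonunique}
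There is a universal constant $C$ such that, for $n\ge2$ and every $\delta\ge C\sqrt{n\log n}$, equation \eqref{Lp} has a non-spherical solution with the symmetries of the cube. For all large $n$ one can take $C=4$.
\end{theorem}

Thus the supremum $\delta_n^*$ of the numbers $\delta_0$ such that uniqueness holds for $0<\delta<\delta_0$ satisfies
\[
c\sqrt n\le\delta_n^*\le C\sqrt{n\log n}.
\]
In high dimensions this is far below the bifurcation value $n+4$. We do not close the remaining factor $\sqrt{\log n}$.

Two estimates lead to Theorem \ref{main}. The first, Theorem \ref{hessian}, holds throughout the supercritical range. It bounds the variance of the Hessian of $\sigma^2/2$ with respect to the cone-volume measure, with a factor $\delta/2n$ in front. The second, Theorem \ref{poincare}, is a Poincar\'e-type estimate on the polar body. It shows that, outside a negligible set of directions, only about a fraction $1/n$ of this variance can lie in the radial direction.

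It is useful to compare this with the earlier proofs. Liu-Lu argue by compactness. Wan and Rajpal follow Ivaki-Milman and Du \cite{Du} in using the position vector as a test function, which gives uniqueness for $\delta$ up to the spectral gap $\lambda_2-n$ of the Hilbert-Brunn-Minkowski operator. Rajpal bounds this gap by compactness, and Wan bounds it quantitatively. A bound for the gap that holds for general bodies cannot exceed $1$, as smooth approximations of the cube show \cite{KM}. We differentiate once more and need only the first eigenvalue. (The preprint \cite{Du} also states that the set of uniqueness exponents is open and closed in $(-2n-5,-n-1)$. This is incompatible with \cite{LL} for $n\ge7$, and we do not use it.)

Several ideas are borrowed. Applying a Poincar\'e inequality to the entries of a Hessian, and then comparing two quadratic expressions in the third derivatives, comes from the proof of the sharp thin-shell inequality presented by Chen-Klartag \cite[Lemmas 3.4 and 3.5]{CK}. The polar body representation appears in \cite{Wan,LL}, and the inradius argument in Lemma \ref{tails} follows \cite{LL}. Convexity in the affine orbit is due to Andrews-Rajpal \cite{AR}. Passing a Poincar\'e inequality to a log-Lipschitz perturbation of a measure is a standard device; see \cite{CG}. The variational scheme behind Theorem \ref{nonunique} is of the type used in \cite{DLL}, and the new point there is the comparison body.

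\subsection*{AI disclosure} This paper was written by an AI system.

\section{Notation and Preliminary results}

Put $N=n+1$ and $q=-p=N+\delta$. We write $\mu$ for the standard measure on $\Sp^n$, $\nabla$ and $\dv$ for spherical derivatives, and $D$ for Euclidean derivatives. Matrices carry the Hilbert-Schmidt norm. The letter $C$ denotes universal constants. The statements of Sections 2 and 3 remain valid if $\Omega$ is replaced by a dilate.

Extend $\sigma$ to $\R^N$ with homogeneity one. The inverse Gauss map is $X=D\sigma=\sigma z+\nabla\sigma$, for $z\in\Sp^n$. On a solution the cone-volume measure $dV_\Omega=\frac1N\sigma\det A[\sigma]\,d\mu$ is proportional to $\sigma^{-q}d\mu$. We denote its averages by
\[
\E f=\frac{\int f\sigma^{-q}\,d\mu}{\int\sigma^{-q}\,d\mu}.
\]
The Hilbert-Brunn-Minkowski operator and its gradient form are
\[
\Delta_\Omega f=(A^{-1})^{ij}(\sigma\nabla^2_{ij}f+2\nabla_i\sigma\nabla_jf),
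\qquad |\nabla f|^2_{g_\Omega}=\sigma(A^{-1})^{ij}\nabla_if\nabla_jf,
\]
where $A=A[\sigma]$. The following is the infinitesimal form of the Brunn-Minkowski inequality; see \cite[Lemma 8]{An97} or \cite{KM}.

\begin{lemma}\label{BM}
For smooth $f$ on $\Sp^n$,
\[
n\,\E(f-\E f)^2\le\E|\nabla f|^2_{g_\Omega}=-\E[f\Delta_\Omega f].
\]
\end{lemma}

We will work with
\[
u=\sigma^2,\qquad w=\sigma\nabla\sigma,\qquad H=D^2(\sigma^2/2)=\sigma D^2\sigma+X\otimes X.
\]
The matrix $H$ is positive definite and homogeneous of degree zero. On the sphere,
\begin{equation}\label{Hz}
Hz=uz+w,\qquad\tr H=Nu+\dv w.
\end{equation}
The next lemma collects the integral identities we need. The first of them is the isotropy property of \cite{AR,LL}.

\begin{lemma}\label{identities}
On a solution,
\begin{gather}
\E[z\otimes z]=I/N,\label{iso}\\
\E[z/\sigma]=0,\qquad\E X=-\tfrac\delta n\,\E\nabla\sigma,\label{mean}\\
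(q-2)\,\E[w\otimes z]=\E[u(I-Nz\otimes z)],\label{wz}\\
\E\dv w=q\,\E|\nabla\sigma|^2,\qquad\E[u\dv w]=(q-2)\,\E|w|^2.\label{divw}
\end{gather}
\end{lemma}

\begin{proof}
The divergence theorem on the sphere gives
\[
\int\nabla f\,d\mu=n\int fz\,d\mu,\qquad
\int\nabla f\otimes z\,d\mu=\int f(Nz\otimes z-I)\,d\mu.
\]
On $\Omega$ it gives $\E[z/\sigma]=0$ and $\E[X\otimes z/\sigma]=I/N$.

Let $M=\E[z\otimes z]-I/N$. The last identity reads $\E[\nabla\sigma\otimes z/\sigma]=-M$. The second spherical formula with $f=\sigma^{-q}$ shows that the same quantity equals $-NM/q$. Since $q\ne N$, we get $M=0$.

The first spherical formula with $f=\sigma^{1-q}$ gives $n\,\E[\sigma z]=-(n+\delta)\E\nabla\sigma$, which proves \eqref{mean}. The second with $f=\sigma^{2-q}$ is \eqref{wz}. Finally, \eqref{divw} follows by integrating $\dv w$ by parts against $\sigma^{-q}$ and $\sigma^{2-q}$.
\end{proof}

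For Theorem \ref{main}(b) we quote three facts about the uniform probability measure $m$ on a convex body $L\subset\R^N$.

\begin{enumerate}
\item[(F1)] Let $\Psi_N\ge1$ be the least number such that, for all $L$ and all Lipschitz $f$,
\[
\Var_mf\le\Psi_N^2\,\|\operatorname{Cov}m\|_{\mathrm{op}}\int|Df|^2\,dm.
\]
Then $\Psi_N\le C\sqrt{\log N}$ \cite{Kl}, and in fact $\Psi_N\le C$ \cite{BKL,BK}.
\item[(F2)] If $\Var_mf\le\kappa\int|Df|^2dm$ for all Lipschitz $f$, then every $1$-Lipschitz $f$ of mean zero satisfies $\int e^{sf}dm\le3$ for $0\le s\le\kappa^{-1/2}$ \cite[Proposition 4.1]{BL}.
\item[(F3)] Every linear function $\ell$ satisfies $(\int\ell^4dm)^{1/2}\le C\int\ell^2dm$ (Borell's lemma \cite{Bo}).
\end{enumerate}

\section{Hessian estimate on a solution}

Put $\bar H=\E H$ and $\bar u=\E u$, and define
\[
Y=H-\bar H,\qquad T=\bar H-\bar uI,\qquad\cV=\E|Y|^2,\qquad\cW=\E|w|^2.
\]
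A solution of \eqref{Lp} with $\cW=0$ is constant, so it is the unit sphere.

\begin{theorem}\label{hessian}
Every solution with $\delta>0$ satisfies
\[
2n\cV\le\delta\big(\E|H-uI|^2+(q-6)\cW\big).
\]
\end{theorem}

\begin{proof}
In the splitting $z^\perp\oplus\R z$,
\[
H=\begin{pmatrix}\sigma A+\nabla\sigma\otimes\nabla\sigma&w\\ w^{T}&u\end{pmatrix}.
\]
The Schur complement of $u$ is $\sigma A$. Hence $\det H=\sigma^{n+2}\det A$, the tangential block of $H^{-1}=(H^{ij})$ is $(\sigma A)^{-1}$, and its mixed block is $-A^{-1}\nabla\sigma/u$. If $f$ is homogeneous of degree zero, then $D^2f$ has tangential block $\nabla^2f$, mixed block $-\nabla f$ and radial entry $0$. Therefore, on the sphere,
\begin{equation}\label{Euclid}
\Delta_\Omega f=uH^{ij}D_{ij}f,\qquad|\nabla f|^2_{g_\Omega}=uH^{ij}D_ifD_jf.
\end{equation}

By homogeneity, \eqref{Lp} becomes
\[
\log\det H(y)=\delta\big(\log|y|-\log\sigma(y)\big)+\text{const},\qquad y\ne0.
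\]
Let $t_{ijk}=D_kH_{ij}$, which is a totally symmetric tensor. We differentiate the equation twice and use $D_{ab}H_{ij}=D_{ij}H_{ab}$. On the sphere, $D^2\log|y|=I-2z\otimes z$ and $uD^2\log\sigma=H-2X\otimes X$, so
\[
\Delta_\Omega H_{ab}=uH^{ik}H^{jl}t_{ija}t_{klb}-\delta R_{ab},
\qquad R=H-uI+2u\,z\otimes z-2X\otimes X.
\]
Multiply by $H_{ab}$, sum and integrate. In an orthonormal eigenbasis of $H$ at each point, with eigenvalues $\lambda_i$, this gives
\[
\E\Big[u\sum_{i,j,k}\frac{t_{ijk}^2}{\lambda_k}\Big]
+\E\Big[u\sum_{i,j,k}\frac{\lambda_kt_{ijk}^2}{\lambda_i\lambda_j}\Big]
=\delta\,\E\langle H,R\rangle.
\]
By \eqref{Euclid} the first term is $\sum_{a,b}\E|\nabla H_{ab}|^2_{g_\Omega}$, which is at least $n\cV$ by Lemma \ref{BM}. The second term is at least the first, because the symmetry of $t$ gives
\[
\sum t_{ijk}^2\Big(\frac{\lambda_k}{\lambda_i\lambda_j}-\frac1{\lambda_k}\Big)
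=\frac16\sum t_{ijk}^2\,
\frac{(\lambda_i-\lambda_j)^2+(\lambda_j-\lambda_k)^2+(\lambda_k-\lambda_i)^2}{\lambda_i\lambda_j\lambda_k}.
\]
Thus $2n\cV\le\delta\,\E\langle H,R\rangle$.

Convexity of $\sigma$ gives $\langle HX,X\rangle\ge|X|^4\ge u^2+2|w|^2$. By \eqref{Hz},
\[
\langle H,R\rangle=|H-uI|^2+u\dv w+2u^2-2\langle HX,X\rangle
\le|H-uI|^2+u\dv w-4|w|^2.
\]
The theorem now follows from \eqref{divw}.
\end{proof}

\section{Spectral estimate on the polar body of a solution}\label{sec:polar}

Let $\epsilon>0$ be a small universal constant, which will be decreased finitely many times. The constants $C$ do not depend on it. In this section we assume
\begin{equation}\label{standing}
(\delta+2)\sqrt\kappa\le\epsilon,\qquad N\ge N_0,\qquad\text{where }\kappa=13\Psi_N^2/N.
\end{equation}
Here $N_0\ge8$ is chosen so that $12\exp(-1/(4\sqrt\kappa))\le N^{-4}$ for all $N\ge N_0$. This is possible by Klartag's bound in (F1).

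Call a convex body $L$ \emph{balanced} if its uniform probability measure $m$ satisfies
\[
\int|y|^2dm=1,\qquad\int y\otimes y\,dm\le\frac{13}NI.
\]
By (F1), such a measure satisfies the Poincar\'e inequality with constant $\kappa$.

\begin{lemma}\label{shell}
Let $L$ be balanced. Then $\int|y|^sdm\le3$ for $0\le s\le2\delta$, and $m(|y|\le1/2)\le N^{-4}/4$. Moreover, there is a set $S$ with $m(L\setminus S)\le32\epsilon^2$ on which $|y|^s\ge1/2$ for all $|s|\le\delta+2$.
\end{lemma}

\begin{proof}
Let $r_0=\int|y|\,dm$. The Poincar\'e inequality gives $1-\kappa\le r_0^2\le1$, so $r_0\ge1-\kappa\ge3/4$. Since $|y|^s\le e^{s(|y|-r_0)}$ for $s\ge0$, the first claim follows from (F2). Applying (F2) to $r_0-|y|$ gives
\[
m(|y|\le1/2)\le3\exp(-1/(4\sqrt\kappa))\le N^{-4}/4.
\]
Finally, $\int(|y|-1)^2dm=2-2r_0\le2\kappa$. Take $S=\{\,||y|-1|\le1/(4\delta+8)\}$. Chebyshev's inequality bounds $m(L\setminus S)$, and on $S$ we have $(\delta+2)\,|\log|y||\le1/2$.
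\end{proof}

Now let $\Omega$ be a solution and let $L=\Omega^\circ=\{\sigma\le1\}$. Define a probability measure on $L$ by
\[
d\nu=Z^{-1}|y|^\delta dm,\qquad Z=\int|y|^\delta dm.
\]
Write $y=rz/\sigma(z)$ with $0\le r\le1$ and $z\in\Sp^n$. Then $|y|^\delta dy=r^{q-1}\sigma^{-q}\,dr\,d\mu$. So under $\nu$ the variables $r$ and $z$ are independent, $r$ has density $qr^{q-1}$, and averages in $z$ are given by $\E$. In particular, \eqref{iso} is an isotropy property of $\nu$. We first transfer it to $m$.

\begin{proposition}\label{position}
Under \eqref{standing}, the polar body of a solution is balanced after a dilation.
\end{proposition}

\begin{proof}
Choose orthonormal coordinates in which $\int y\otimes y\,dm=\operatorname{diag}(m_i)$, and suppose that $\max m_i>\frac{13}N\sum m_i$. The function $\lambda-\frac{13}N\sum\min(m_i,\lambda)$ is negative at $\lambda=\min m_i$ and positive at $\lambda=\max m_i$. Let $\lambda$ be a zero between these values, and put
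\[
b_i=\tfrac12\max\{0,\log(m_i/\lambda)\},\qquad\Lambda=\operatorname{diag}(b_i)\ne0.
\]
The body $e^{-\Lambda}L$ has second moment matrix $\operatorname{diag}(\min(m_i,\lambda))$. Hence it has a balanced dilate, whose uniform measure $m'$ satisfies $\int y_i^2dm'=13/N$ whenever $b_i>0$.

The function $\phi(t)=\log\int|e^{-t\Lambda}y|^\delta dm$ is convex, since its integrand is log-convex in $t$. By \eqref{iso},
\[
\phi'(0)=-\frac\delta N\sum b_i,\qquad\text{while}\qquad
\phi'(1)=-\delta\sum b_i\frac{\int y_i^2|y|^{\delta-2}dm'}{\int|y|^\delta dm'}.
\]
As $\phi'(1)\ge\phi'(0)$, some $i$ with $b_i>0$ satisfies
\[
\int y_i^2|y|^{\delta-2}dm'\le\frac1N\int|y|^\delta dm'\le\frac3N.
\]
On the other hand, let $S$ be the set given by Lemma \ref{shell} for $m'$. By Cauchy-Schwarz and (F3),
\[
\int y_i^2|y|^{\delta-2}dm'\ge\frac12\int_Sy_i^2dm'\ge\frac{13}{2N}(1-C\epsilon).
\]
This is a contradiction for small $\epsilon$.
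\end{proof}

For the rest of the section, dilate $\Omega$ so that $L$ is balanced. Lemma \ref{shell} then gives $1/4\le Z\le3$. Put
\[
\cB=\{z\in\Sp^n:\sigma(z)>4\}.
\]

\begin{lemma}\label{tails}
We have
\[
\E\one_\cB\le\nu(|y|\le1/2)\le N^{-4},\qquad\bar u\le5,\qquad\E[u^{-1}z\otimes z]\le\frac CNI.
\]
\end{lemma}

\begin{proof}
Lemma \ref{shell} and $Z\ge1/4$ give $\nu(|y|\le1/2)\le N^{-4}$. If $\sigma(z)>2$, then every point of $L$ in direction $z$ has $|y|<1/2$. Hence $\E\one_{\{\sigma>2\}}\le\nu(|y|\le1/2)$, which proves the first claim.

Let $\theta$ be a unit vector. Since $z/\sigma\in L$ and $\E[z/\sigma]=0$,
\[
\max_{y\in L}\langle y,\theta\rangle\ge\frac12\,\E\frac{|\langle z,\theta\rangle|}\sigma
\ge\frac14\,\E\big[\langle z,\theta\rangle^2\one_{\{\sigma\le2\}}\big]
\ge\frac14\Big(\frac1N-N^{-4}\Big)\ge\frac1{8N}.
\]
So $L$ contains the ball of radius $1/(8N)$ about the origin, which means that $\sigma\le8N$. Thus $\bar u\le4+64N^{-2}\le5$.

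Finally, by Lemma \ref{shell} and (F3),
\[
\frac q{q+2}\,\E\frac{\langle z,\theta\rangle^2}u=\int\langle y,\theta\rangle^2d\nu
\le4\Big(\int|y|^{2\delta}dm\int\langle y,\theta\rangle^4dm\Big)^{1/2}\le\frac CN.\qedhere
\]
\end{proof}

\begin{theorem}\label{poincare}
Under \eqref{standing}, and with the above normalization,
\[
\E\big[\one_{\cB^c}\,u^{-1}|Yz|^2\big]\le C\big(\kappa\cV+\delta^2N^{-2}\cW\big).
\]
\end{theorem}

\begin{proof}
Consider the vector field $G(y)=Y(y)y=D(\sigma^2/2)-\bar Hy$. It satisfies $DG=Y$ and $|G|\le|y||Y|$. Let $0\le\chi\le1$ be a radial cutoff with $\chi=0$ for $|y|\le1/16$, $\chi=1$ for $|y|\ge1/8$, and $|D\chi|\le16$. Put
\[
\rho=|y|^{\delta/2},\qquad f=\chi\rho G,\qquad P=\int\chi^2|G|^2d\nu=Z^{-1}\int|f|^2dm.
\]
Then $|Df|\le\rho(3|Y|+8\delta\chi|G|)$. The Poincar\'e inequality for $m$, summed over the components of $f$, yields
\begin{equation}\label{varf}
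\Var_mf\le C\kappa(\cV+\delta^2P)\le C\kappa\cV+C\epsilon^2P.
\end{equation}
The mean $\bar f=\int f\,dm$ satisfies
\[
\bar f\int\rho\,dm=Z\int\chi G\,d\nu-\int\rho(f-\bar f)\,dm.
\]
By Lemma \ref{shell}, $\int\rho\,dm\ge1/4$ and $\int\rho^2dm\le3$. Hence
\[
|\bar f|^2\le C\Big|\int\chi G\,d\nu\Big|^2+C\Var_mf.
\]
Since $ZP=\Var_mf+|\bar f|^2$, we can absorb the last term of \eqref{varf} and obtain
\begin{equation}\label{P}
P\le C\kappa\cV+C\Big|\int\chi G\,d\nu\Big|^2.
\end{equation}

We have $G(rz/\sigma)=r(X-\bar Hz/\sigma)$, and $\E u^{-1}\le C$ by Lemma \ref{tails}. So \eqref{mean} gives
\[
\Big|\int G\,d\nu\Big|^2\le|\E X|^2\le\frac{\delta^2}{n^2}\,\E[u^{-1}]\,\cW\le C\delta^2N^{-2}\cW.
\]
Also, by Cauchy-Schwarz,
\[
\Big|\int(1-\chi)G\,d\nu\Big|^2\le\nu(|y|\le1/8)\,\cV\le N^{-4}\cV\le\kappa\cV.
\]
Therefore \eqref{P} gives $P\le C(\kappa\cV+\delta^2N^{-2}\cW)$.

If $z\notin\cB$ and $r\ge1/2$, then $\chi=1$ and $|G|^2\ge|Yz|^2/(4u)$. The event $r\ge1/2$ is independent of $z$ and has probability at least $1/2$. So the left side of the asserted inequality is at most $8P$.
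\end{proof}

\section{Uniqueness below the affine exponent}

It remains to bound the right side of Theorem \ref{hessian} in terms of $\cV$. Put $v=u-\bar u$. By \eqref{Hz},
\begin{equation}\label{Yz}
Yz=vz+w-Tz.
\end{equation}
Our first bound uses only Lemma \ref{identities}.

\begin{lemma}\label{algebra}
If $0<\delta\le2$, there is $\gamma=\gamma(n,\delta)>0$ such that every solution satisfies
\[
\E|H-uI|^2+(q-6)\cW\le(N+1)\cV-\gamma\cW.
\]
\end{lemma}

\begin{proof}
Write $Tz=az+\xi$ with $\xi\perp z$, and let $Y'$ be the block of $Y$ on $z^\perp$. By \eqref{Yz},
\[
|Y|^2=(v-a)^2+2|w-\xi|^2+|Y'|^2,\qquad\tr Y=v-a+\tr Y'.
\]
Since $H-uI=Y+T-vI$, with $\E Y=0$ and $\E v=0$,
\[
\E|H-uI|^2=\cV+|T|^2+\E[Nv^2-2v\tr Y].
\]
Isotropy gives $|T|^2=N\,\E[a^2+|\xi|^2]$. Also
\[
-2v\tr Y\le-v^2+2va+(\tr Y')^2\le2va+N|Y'|^2.
\]
It follows that
\begin{equation}\label{quad}
(N+1)\cV-\E|H-uI|^2-(q-6)\cW
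\ge\E\big[(N+6-\delta)|w|^2-4N\langle w,\xi\rangle+N|\xi|^2-2(N+1)va\big].
\end{equation}

Pairing \eqref{wz} with $T$ and using $\tr T=N\,\E a$, we find
\[
(q-2)\,\E\langle w,\xi\rangle=-N\,\E[va].
\]
Put $b=2N-(N+1)(N+\delta-2)/N$. The right side of \eqref{quad} is then
\[
\E\big[(N+6-\delta)|w|^2-2b\langle w,\xi\rangle+N|\xi|^2\big]\ge\gamma\cW,
\qquad\gamma=N+6-\delta-\frac{b^2}N.
\]
The number $\gamma$ is a concave function of $\delta$. At $\delta=0$ it equals $4-5/N-4/N^2-4/N^3$, which is non-negative for $N\ge2$. At $\delta=2$ it equals $6-1/N>0$. Hence it is positive on $(0,2]$.
\end{proof}

The second bound improves the coefficient of $\cV$ from $N+1$ to $C\Psi_N^2$.

\begin{lemma}\label{highdim}
Under \eqref{standing}, every solution satisfies
\[
\E|H-uI|^2+(q-6)\cW\le CN\kappa\cV-\frac N4\cW.
\]
\end{lemma}

\begin{proof}
Both sides scale in the same way under dilation, so we may use the normalization of Section \ref{sec:polar}. Put
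\[
\cR=N\kappa\cV+\frac{(\delta+2)^2}N\cW.
\]
Since $N\kappa\ge1$, we have $\cV\le\cR$, and \eqref{standing} gives $(\delta+2)^2\le\epsilon^2N$ and $q\le2N$. Theorem \ref{poincare} says that
\begin{equation}\label{radial}
N\,\E[\one_{\cB^c}u^{-1}|Yz|^2]\le C\cR.
\end{equation}

We first estimate $T$. Take the tensor product of \eqref{Yz} with $z$ and average. By \eqref{iso} and \eqref{wz},
\[
T=(2-\delta)\,\E[w\otimes z]-N\,\E[Yz\otimes z].
\]
The functions $\sqrt Nz_j$ are orthonormal, so Bessel's inequality gives $|\E[F\otimes z]|^2\le\E|F|^2/N$ for any vector field $F$. Apply this to $w$ and to $\one_{\cB^c}Yz$. On $\cB$ use instead
\[
|\E[\one_\cB Yz\otimes z]|^2\le\E[\one_\cB]\,\cV\le N^{-4}\cV.
\]
As $u\le16$ on $\cB^c$, we get from \eqref{radial}
\begin{equation}\label{T}
|T|^2\le\frac{3(\delta-2)^2}N\cW+3N\,\E[\one_{\cB^c}|Yz|^2]+3N^{-2}\cV\le C\cR.
\end{equation}

Next we estimate the gradient. By \eqref{Yz}, $w$ is the tangential part of $Yz+Tz$. Since $|\nabla\sigma|^2=|w|^2/u$, Lemma \ref{tails}, \eqref{radial} and \eqref{T} give
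\[
N\,\E[\one_{\cB^c}|\nabla\sigma|^2]\le2N\,\E[\one_{\cB^c}u^{-1}|Yz|^2]+C|T|^2\le C\cR.
\]
On $\cB$ we have $2\bar u\le10\le\frac58u$. Consequently
\begin{equation}\label{grad}
2q\bar u\,\E|\nabla\sigma|^2\le C\cR+\tfrac58q\cW.
\end{equation}

Finally, \eqref{Hz} gives $|H-uI|^2=|H-\bar uI|^2-2v\dv w-Nv^2$, and $\E|H-\bar uI|^2=\cV+|T|^2$. Using \eqref{divw}, then \eqref{T} and \eqref{grad},
\[
\E|H-uI|^2+(q-6)\cW
\le\cV+|T|^2+2q\bar u\,\E|\nabla\sigma|^2-(q+2)\cW
\le C\cR-\tfrac38N\cW.
\]
Since $\cR\le N\kappa\cV+\epsilon^2\cW$, the lemma follows for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Here $\delta<2$. Theorem \ref{hessian} and Lemma \ref{algebra} give
\[
\big(2n-\delta(n+2)\big)\cV+\delta\gamma\cW\le0.
\]
The first term is non-negative, so $\cW=0$.

(b) Suppose that $0<\delta\le c\sqrt n/\Psi_N$. By (a) we may assume $\delta>2/3$. Then $\sqrt n>2/(3c)$ and $(\delta+2)\sqrt\kappa\le4\sqrt{13}\,c$. So \eqref{standing} holds if $c$ is a small enough universal constant. Theorem \ref{hessian} and Lemma \ref{highdim} give
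\[
(2n-CN\delta\kappa)\cV+\frac{\delta N}4\cW\le0.
\]
As $\delta\kappa\le(\delta+2)^2\kappa\le\epsilon^2$, the first term is non-negative for small $\epsilon$, and again $\cW=0$. The bound $\Psi_N\le C$ from (F1) turns this range into the one stated.
\end{proof}

\section{Non-uniqueness in high dimensions}

Let $\mathcal K$ be the class of convex bodies in $\R^N$ that are invariant under permutations and sign changes of the coordinates. Let $B$ be the unit ball of $\R^N$, and let $\omega_k$ be the volume of the unit ball of $\R^k$. The functional
\[
\cF_q(\Omega)=\frac{V(\Omega)}{\omega_N}\Big(\fint_{\Sp^n}\sigma_\Omega^{-q}\,d\mu\Big)^{N/q}
\]
is invariant under dilation, is non-decreasing in $q$, and satisfies $\cF_q(B)=1$.

\begin{lemma}\label{variational}
Suppose that $q_0>N$ and that $\cF_{q_0}>1$ somewhere on $\mathcal K$. Then \eqref{Lp} has a non-spherical solution in $\mathcal K$ for every $p\le-q_0$.
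\end{lemma}

\begin{proof}
Let $q=-p$. A body in $\mathcal K$ with $\sigma(e_1)=1$ contains $\operatorname{conv}\{\pm e_i\}$ and lies in $[-1,1]^N$. By Blaschke's selection theorem, $\cF_q$ has a maximizer $\Omega$ in $\mathcal K$. It is not a ball, since $\cF_q(\Omega)>1$.

For a continuous invariant function $f$ and small $|t|$, let
\[
\Omega_t=\{x:\langle x,z\rangle\le\sigma(z)+tf(z)\text{ for all }z\in\Sp^n\}\in\mathcal K.
\]
Its support function is at most $\sigma+tf$. Therefore $V(\Omega_t)\big(\int(\sigma+tf)^{-q}d\mu\big)^{N/q}$ is maximal at $t=0$. Aleksandrov's lemma \cite[Lemma 7.5.3]{Sch} states that the derivative of $V(\Omega_t)$ at $t=0$ is $\int f\,dS_\Omega$, where $S_\Omega$ is the surface area measure. Hence
\[
\int f\,dS_\Omega=\frac{NV(\Omega)}{\int\sigma^{-q}d\mu}\int f\sigma^{p-1}d\mu.
\]
Both measures are invariant, so $dS_\Omega$ is a constant multiple of $\sigma^{p-1}d\mu$. Since $p\ne N$, a dilation makes the constant equal to $1$. This is a positive weak solution of \eqref{Lp}, and hence a smooth one.
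\end{proof}

\begin{proof}[Proof of Theorem \ref{nonunique}]
Let $n$ be large, and put
\[
\delta=4\sqrt{n\log n},\qquad a=\sqrt{2\log(2N)/N}<\tfrac13,\qquad\Omega=B\cap[-a,a]^N.
\]
The cap $B\cap\{x_1\ge a\}$ lies in a half-ball of radius $\sqrt{1-a^2}$ centred at $ae_1$. Its volume is therefore at most $\frac12\omega_Ne^{-Na^2/2}=\omega_N/(4N)$. Removing $2N$ such caps leaves $V(\Omega)\ge\omega_N/2$.

The polar body contains the cone with apex $e_1/a$ and base $B\cap e_1^\perp$. The part of this cone where $y_1\ge3$ has volume $\omega_n(1-3a)^N/(Na)$. Using $\omega_N\le2\omega_n$, we obtain
\[
\fint\sigma_\Omega^{-q}d\mu=\frac q{N\omega_N}\int_{\Omega^\circ}|y|^\delta dy
\ge\frac{3^\delta(1-3a)^N}{2N}
=\exp\Big(\big(4\log3-3\sqrt2-o(1)\big)\sqrt{n\log n}\Big).
\]
Since $4\log3>3\sqrt2$ and $N/q\to1$, we have $\cF_q(\Omega)>1$ for all large $n$. Lemma \ref{variational} gives the theorem with $C=4$ in these dimensions.

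In each of the finitely many remaining dimensions, $\cF_q([-1,1]^N)\to2^N/\omega_N>1$ as $q\to\infty$. So Lemma \ref{variational} covers them too, after increasing $C$.
\end{proof}

\end{document}
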